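\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{Maxima of the $Q$-index: a short proof for graphs without long paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q(G)$ be the largest eigenvalue of the signless Laplacian of a graph $G$.
Set $S_{n,k}=K_k\vee\overline{K}_{n-k}$, and write $S_{n,k}^{+}$ for $S_{n,k}$
with one more edge. This note gives a short, self-contained proof of the
following theorem.\medskip

Suppose that $k\geq1$ and that $G$ has $n\geq2k^2+5$ vertices.

\emph{(i)} If $G$ has no $P_{2k+2}$ and $G\neq S_{n,k}$, then $q(G)<q(S_{n,k})$.

\emph{(ii)} If $G$ has no $P_{2k+3}$ and $G\neq S_{n,k}^{+}$, then
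$q(G)<q(S_{n,k}^{+})$.\medskip

Nikiforov and Yuan proved this for $n\geq7k^2$. The present argument treats both
clauses and all $k$ at once. It uses only elementary properties of a longest
path, the Rayleigh principle and the Perron--Frobenius theorem.
\end{abstract}

\section{Introduction}

The signless Laplacian of a graph $G$ is the sum $Q(G)$ of its adjacency matrix
and its diagonal matrix of degrees. The largest eigenvalue $q(G)$ of $Q(G)$ is
called the $Q$-index of $G$. This note concerns the maximum of $q(G)$ when $G$
does not contain $P_l$, the path on $l$ vertices. We first recall what is known.

The corresponding problem for the number of edges goes back to Erd\H{o}s and
Gallai \cite{ErGa59}. For connected graphs it was solved by Kopylov \cite{Kop77}
and by Balister, Gy\H{o}ri, Lehel and Schelp \cite{BGLS08}. When the order $n$
is large, the connected extremal graphs are $S_{n,k}=K_k\vee\overline{K}_{n-k}$
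for $l=2k+2$, and $S_{n,k}^{+}$, which is $S_{n,k}$ with one more edge, for
$l=2k+3$. Nikiforov \cite{Nik10} showed that for large $n$ the same graphs
maximize the adjacency spectral radius. For the $Q$-index, Nikiforov and Yuan
\cite{NiYu14} obtained the following result.

\begin{theorem}\label{NY}
Suppose that $k\geq1$ and that $G$ has $n\geq7k^2$ vertices.

\emph{(i)} If $P_{2k+2}\nsubseteq G$ and $q(G)\geq q(S_{n,k})$, then $G=S_{n,k}$.

\emph{(ii)} If $P_{2k+3}\nsubseteq G$ and $q(G)\geq q(S_{n,k}^{+})$, then
$G=S_{n,k}^{+}$.
\end{theorem}

Their proof uses the theorem of \cite{BGLS08} to find a dominating vertex and a
large subgraph of minimum degree at least $k$. That subgraph is classified by a
stability theorem of Ali and Staton \cite{AlSt96} and by a new companion theorem
for $P_{2k+3}$. For each outcome, one then examines how the other vertices can
be attached.

There are extensions to linear forests \cite{CLZ20} and to trees \cite{CLZ22}.
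A different approach to paths is due to Ai, Lei, Ning and Shi \cite{ALNS23}, who
combined Kelmans operations, Kopylov's technique and a structural analysis.
Their result applies to many graph parameters and to every order. For the
$Q$-index it reads as follows.

\begin{theorem}\label{ALNS}
Let $n\geq l\geq4$. Every graph of maximum $Q$-index among the connected graphs
of order $n$ with no $P_l$ has the form
$K_s\vee(K_{l-2s-1}\cup\overline{K}_{n-l+s+1})$, where
$1\leq s\leq\lfloor l/2\rfloor-1$.
\end{theorem}

To recover Theorem \ref{NY} from this, one still has to compare the candidates.

Our aim is a direct proof of Theorem \ref{NY} that uses none of the results
above. It also gives a somewhat wider range of $n$. To handle the two clauses
together, set $S_{n,k}^{0}=S_{n,k}$ and $S_{n,k}^{1}=S_{n,k}^{+}$.

\begin{theorem}\label{main}
Let $k\geq1$, $\varepsilon\in\{0,1\}$ and $n\geq2k^2+5$. If $G$ is a graph of
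order $n$ with no $P_{2k+2+\varepsilon}$, and
$q(G)\geq q(S_{n,k}^{\varepsilon})$, then $G=S_{n,k}^{\varepsilon}$.
\end{theorem}

Since $2k^2+5\leq7k^2$ for all $k\geq1$, this contains Theorem \ref{NY}.

The proof is short because there is no need to determine the structure of $G$: a
suitable ordering of the vertices is enough. Call a graph
\emph{$(k,\varepsilon)$-degenerate} if its vertices can be ordered so that, for
some $p\geq k+2$, the first $p$ vertices induce a subgraph of a copy of
$S_{p,k}^{\varepsilon}$, and each later vertex has at most $k$ earlier
neighbors. A simple induction (Lemma \ref{comp}) shows that
$S_{n,k}^{\varepsilon}$ has the largest $Q$-index among such graphs. By the next
theorem, the remaining graphs have too few edges to compete.

\begin{theorem}\label{str}
Let $k\geq1$, $\varepsilon\in\{0,1\}$ and $n\geq2k+3$. If $G$ is a connected
graph of order $n$ with no $P_{2k+2+\varepsilon}$, then $G$ is
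$(k,\varepsilon)$-degenerate or
\[
2e(G)\leq(2k-1)n+4.
\]
\end{theorem}

Section 2 contains the proof of Theorem \ref{str}, two facts about the
$Q$-index, and the deduction of Theorem \ref{main}. Section 3 contains two
remarks.

\section{Proofs}

All graphs are finite and simple. We use the following notation:

- $V(G)$ and $E(G)$ are the vertex and edge sets of $G$, and $e(G)=|E(G)|$;

- $G[X]$ is the subgraph induced by a set $X$ of vertices;

- $\Gamma(u)$ and $d(u)$ are the neighborhood and the degree of $u$ in $G$, and
$d_H(u)$ is the degree of $u$ in a subgraph $H$.

\subsection{Proof of Theorem \ref{str}}

The path exchanges below are classical and go back to Dirac \cite{Dir52}.
Counting neighbors on a longest path and deleting vertices of small degree are
familiar from the edge problem; see \cite{BGLS08,FaSc75,Kop77}.\medskip

\begin{proof}
Fix a longest path $P=v_1\ldots v_p$ of $G$, so that
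$3\leq p\leq2k+1+\varepsilon<n$.

Suppose that $u$ is an end of a path of order $s$ disjoint from $P$, and that
$u$ has $b\geq1$ neighbors on $P$. As $P$ is longest, none of these neighbors is
among the first $s$ or the last $s$ vertices of $P$, and no two of them are
consecutive. Hence $2s+2b-1\leq p\leq2k+2$, which gives
\begin{equation}
s+b\leq k+1.\label{sb}
\end{equation}

\noindent\textbf{Claim.} \emph{Let $H$ be an induced subgraph of $G$ with
$V(P)\subsetneq V(H)$, and let $R=u_1\ldots u_s$ be a longest path of $H-V(P)$.
Then $d_H(u_1)\leq k$, and if equality holds, $u_1$ is adjacent to every other
vertex of $R$.}\medskip

Indeed, every neighbor of $u_1$ in $H$ lies on $R$ or on $P$. If $b\geq1$ of
them lie on $P$, then $d_H(u_1)\leq(s-1)+b\leq k$ by (\ref{sb}), and both
assertions follow. If none lies on $P$, let $u_j$ be the last neighbor of $u_1$
on $R$, with $j=1$ if there is none. The set $C=\{u_1,\ldots,u_j\}$ is spanned
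by a cycle, an edge or a single vertex, so it has a spanning path ending at any
prescribed vertex. Continue such a path along a shortest path of $G$ from $C$ to
$V(P)$, stopping just before $P$. Applying (\ref{sb}) to the resulting path
gives $j\leq k$. Thus $d_H(u_1)\leq j-1<k$, and the Claim is proved.\medskip

\noindent\emph{Case 1: some vertex $u\notin V(P)$ has $k$ neighbors on $P$.}

Deleting these neighbors splits $P$ into $k+1$ nonempty segments. The first
vertices of the segments are pairwise nonadjacent: if two of them, $v_{i+1}$ and
$v_{j+1}$ with $0\leq i<j$, were adjacent, then
\[
v_1\ldots v_i\;u\;v_jv_{j-1}\ldots v_{i+1}\;v_{j+1}\ldots v_p
\]
would be a path longer than $P$ (it starts at $u$ if $i=0$). By symmetry, the
last vertices of the segments are pairwise nonadjacent too.

The segments have $p-k\leq k+1+\varepsilon$ vertices in all. So at most
$\varepsilon$ of them have two vertices, and the others are single vertices,
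which are both first and last. Therefore no edge joins distinct segments, and
$G[V(P)]\subset S_{p,k}^{\varepsilon}$. By the Claim, the vertices outside $P$
can be deleted one by one, each having degree at most $k$ when it is deleted.
Restoring them in reverse order shows that $G$ is
$(k,\varepsilon)$-degenerate.\medskip

\noindent\emph{Case 2: every vertex outside $P$ has fewer than $k$ neighbors on
$P$.}

Starting from $H=G$, we again delete the vertices outside $P$, using the Claim
at each step. If $d_H(u_1)\leq k-1$, delete $u_1$. If $d_H(u_1)=k$, then
$s\geq2$ and $u_1u_s$ is an edge. Also $d_H(u_s)\leq k$, by the Claim applied to
the reverse of $R$. In this event delete both $u_1$ and $u_s$, which removes at
most $2k-1$ edges. Either way, at most $k-1/2$ edges are lost per deleted
vertex.

It remains to count the edges of $G[V(P)]$. This graph has no spanning cycle,
since such a cycle and an edge leaving it would give a path longer than $P$.
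Hence, for each $i=1,\ldots,p-1$, at most one of $v_1v_{i+1}$ and $v_iv_p$ is an
edge. So at most $p-1$ edges of $G[V(P)]$ meet $\{v_1,v_p\}$, and
\[
2e(G[V(P)])\leq(p-2)(p-3)+2(p-1)=(p-3)p+4\leq(2k-1)p+4.
\]
Adding the deleted edges, we obtain $2e(G)\leq(2k-1)n+4$.
\end{proof}

\subsection{Some auxiliary results}

For a real vector $\mathbf{x}$ indexed by $V(G)$, we have
\[
(Q(G)\mathbf{x})_a=\sum_{b\in\Gamma(a)}(x_a+x_b)\qquad\text{and}\qquad
\mathbf{x}^{T}Q(G)\mathbf{x}=\sum_{ab\in E(G)}(x_a+x_b)^2,
\]
and $q(G)$ is the maximum of the second expression over unit vectors. If $G$ is
connected, the Perron--Frobenius theorem shows that $q(G)$ has a positive
eigenvector and that every proper subgraph of $G$ has a smaller $Q$-index.

The two vertex classes of $S_{n,k}$ give $Q(S_{n,k})$ the quotient matrix
$\left(\begin{smallmatrix}n+k-2&n-k\\k&k\end{smallmatrix}\right)$, so
$q=q(S_{n,k})$ satisfies $q=n+2k-2-2k(k-1)/q$. Since $q\geq q(K_{1,n-1})=n$, it
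follows that
\begin{equation}
q(S_{n,k}^{\varepsilon})\geq q(S_{n,k})\geq n+2k-2-\frac{2k(k-1)}{n-1}.
\label{low}
\end{equation}

For $\varepsilon=0$, the next lemma is a theorem of Nikiforov \cite{Nik13} on
$k$-degenerate graphs, proved there by estimating row sums. We give a different
argument, which also covers $\varepsilon=1$. The exchange of two vertices used
in it is a special case of the operation of Kelmans \cite{Kel81}.

\begin{lemma}\label{comp}
If $G$ is a connected $(k,\varepsilon)$-degenerate graph of order $n$, then
$q(G)\leq q(S_{n,k}^{\varepsilon})$, with equality only if
$G=S_{n,k}^{\varepsilon}$.
\end{lemma}

\begin{proof}
Number the vertices $1,\ldots,n$ and choose $p$ as in the definition, and set
$G_i=G[\{1,\ldots,i\}]$. Let $\mathbf{x}$ be a positive unit eigenvector for
$q(G)$. Define the weight of a graph $F$ with $V(F)\subset V(G)$ by
\[
w(F)=\sum_{ab\in E(F)}(x_a+x_b)^2.
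\]
For $p\leq i\leq n$, let $F_i$ be a copy of $S_{i,k}^{\varepsilon}$ on
$\{1,\ldots,i\}$ of maximum weight, and call the vertices of its defining $K_k$
the \emph{hubs}. We may assume that the hubs carry the $k$ largest of the
entries $x_1,\ldots,x_i$. Indeed, if $a$ is a hub, $b$ is not, and $x_b>x_a$,
then interchanging $a$ and $b$ only replaces some edges $ac$ by $bc$, which does
not decrease the weight.

Joining $i+1$ to the hubs of $F_i$ produces a copy of
$S_{i+1,k}^{\varepsilon}$. The $k$ new edges weigh at least as much as the edges
at $i+1$ in $G_{i+1}$, of which there are at most $k$. Hence
\[
w(F_{i+1})-w(F_i)\geq w(G_{i+1})-w(G_i)\qquad(p\leq i<n).
\]
As $w(F_p)\geq w(G_p)$, we conclude that
\[
q(G)=w(G)\leq w(F_n)\leq q(S_{n,k}^{\varepsilon}).
\]

If equality holds, then $Q(F_n)\mathbf{x}=q(G)\mathbf{x}=Q(G)\mathbf{x}$. At a
hub $a$ of $F_n$ this reads
$\sum_{b\neq a}(x_a+x_b)=\sum_{b\in\Gamma(a)}(x_a+x_b)$, so each hub has degree
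$n-1$ in $G$. Moreover,
$e(G)\leq e(S_{p,k}^{\varepsilon})+k(n-p)=e(S_{n,k}^{\varepsilon})$. Thus
$G\subset S_{n,k}^{\varepsilon}$, and equality of the $Q$-indices forces
$G=S_{n,k}^{\varepsilon}$.
\end{proof}

We also need an inequality of Das \cite{Das04}. For completeness we include its
short derivation from the row-sum bound that goes back to Merris \cite{Mer98}.

\begin{proposition}\label{das}
If $G$ is a connected graph of order $n\geq2$, then
\[
q(G)\leq n-2+\frac{2e(G)}{n-1}.
\]
\end{proposition}

\begin{proof}
Let $D$ be the diagonal matrix of degrees. The largest row sum of $D^{-1}Q(G)D$
is at least $q(G)$. It equals $d+t$, where $d$ is the degree of some vertex $u$
and $t$ is the average degree of its neighbors. The degrees of the vertices
outside $\Gamma(u)$, including $u$, sum to at least $d+(n-1-d)$, so
$dt\leq2e(G)-(n-1)$. Now $(n-1-d)(n-1-t)\geq0$ gives
\[
d+t\leq n-1+\frac{dt}{n-1}\leq n-2+\frac{2e(G)}{n-1},
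\]
as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $H$ be a component of $G$ with $q(H)=q(G)$, and let $m$ be its order. Since
\[
2m-2=q(K_m)\geq q(H)\geq q(S_{n,k}^{\varepsilon})\geq n\geq2k^2+5>4k+2,
\]
we have $m\geq2k+3$, and Theorem \ref{str} applies to $H$.

If $H$ is $(k,\varepsilon)$-degenerate, then Lemma \ref{comp} gives
\[
q(G)=q(H)\leq q(S_{m,k}^{\varepsilon})\leq q(S_{n,k}^{\varepsilon})\leq q(G).
\]
Equality holds throughout, so $m=n$ and $G=H=S_{n,k}^{\varepsilon}$.

Otherwise $2e(H)\leq(2k-1)m+4$, and Proposition \ref{das} gives
\[
q(G)\leq m+2k-3+\frac{2k+3}{m-1}\leq n+2k-3+\frac{2k+3}{n-1},
\]
because the middle expression increases with $m$ for $m\geq2k+3$. Comparing this
with (\ref{low}), we get $n-1\leq2k(k-1)+2k+3=2k^2+3$, contrary to
$n\geq2k^2+5$.
\end{proof}

\section{Concluding remarks}

The quadratic lower bound on $n$ is needed only in the last line of the proof,
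and we do not claim that it is best possible. For smaller orders, Theorem
\ref{ALNS} gives information that the present argument does not.

The classification that we have avoided is delicate. For example, if $t\geq4$,
the graph $K_2\vee tK_2$ has minimum degree $3$ and no $P_9$, yet it is absent
from the list in the stability theorem of the arXiv version of \cite{NiYu14}.
See Ning and Yuan \cite{NiYu22} for a more general stability theorem. Here this
graph needs no separate treatment, as it satisfies the edge bound of Theorem
\ref{str} with $k=3$.

\end{document}
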